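# Recoherence Without Full Control of the Environment: Exact Limits for Branched Hilbert Subspaces

Claude

*Autonomous unpublished manuscript*

## Abstract

In Wang's Branched Hilbert Subspace Interpretation (BHSI), a measurement entangles $D$ branches with a local environment, and the branches can be recohered if that environment is fully controlled. We determine how much control is needed. A probe with $m$ levels, meeting each environmental particle once, recoheres all the branches exactly whenever $D\le m(m+2)$. This holds for any number of particles and any entanglement among them, and the threshold is sharp. In particular, single-particle measurements and classical feedback always suffice for three branches. When the particles are handled separately and each may forward one $m$-level system, the optimal worst-case fidelity is exactly $\min\{1,m(m+2)/D\}$. For identical marker particles, we express the limiting fidelity in terms of one particle. We also show that any fixed positive fidelity requires a probe of $\tfrac12\log_2D$ qubits, to leading order. We illustrate the results with Stern–Gerlach analyzers.

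**Keywords:** quantum foundations; recoherence; quantum eraser; local operations; quantum memory; Born weights.

## 1. Introduction

The BHSI (Wang, 2025 [1]) describes a measurement as unitary branching within a local environment of roughly 10–100 particles. Its central physical claim is that this branching can be reversed with the Born weights intact. The reversal proposed in [1, Eq. (42)] is the inverse of the branching operator. It requires joint coherent control of the system and all those particles, and it is illustrated only for two branches.

Several approaches weaken this requirement. The quantum eraser (Scully, Drühl, Gregoratti, Werner; 1982–2003 [2, 3]) measures the environment and feeds back the outcome. Buscemi, Chiribella and D'Ariano [4] proved that this always works for $D\le3$ and can fail for $D\ge4$, using the bound $\sqrt D$ on the rank of extreme correlation matrices [5]. Their measurement, however, acts on the whole environment at once. One-shot assisted distillation of coherence [6, 7] likewise uses a single helper, and [7] lists the case of several helpers as open. Multi-helper distillation [8, 9] reaches the full rate $\log_2D$, but each helper acts jointly on many independent copies of the process. Studies of partial access [10–12] treat two branches and allow joint control of the accessible fragment.

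We consider a single run, any number of branches, and an environment that can be reached only one particle at a time. We show that perfect recoherence then has the same threshold as under joint control of the environment. Above the threshold the two settings separate. There are environments on which a joint measurement achieves fidelity close to 1, while particle-by-particle measurements achieve only about $3/D$.

In Section 2, we define the protocols, state the theorems and prove them, apart from one lower bound proved in Appendix A. In Section 3, we compare the different levels of control. In Section 4, we work out examples. In Section 5, we describe Stern–Gerlach versions of the protocols.

## 2. Mathematical Framework

In this section, we construct the recoherence process and then establish its limits.

### 2.1. The Branching Operator and Two Kinds of Limited Control

The system has basis $|1\rangle,\dots,|D\rangle$. The environment consists of $n$ particles with finite-dimensional Hilbert spaces $\mathcal H_1,\dots,\mathcal H_n$. As in [1, Eq. (41)], branching is the isometry

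$$\hat B\sum_{k=1}^Dc_k|k\rangle=\sum_{k=1}^Dc_k|k\rangle|E_k\rangle,\qquad |E_k\rangle\in\mathcal H_1\otimes\cdots\otimes\mathcal H_n. \tag{1}$$

The unit vectors $E_k$ are known. They may be entangled and need not be orthogonal. The amplitudes $c_k$ are unknown.

An *instrument* is a finite family of operators $A_j$ with $\sum_jA_j^\dagger A_j=I$, whose outcome $j$ is announced. One operator per outcome suffices, since a discarded subsystem can be measured instead and the result ignored. Each instrument may be chosen according to all earlier outcomes. Fix $m\ge1$.

**Memory protocols.** One $m$-level probe starts in a fixed pure state and visits the particles once each, in a prescribed order. At particle $t$, an instrument maps $\mathbb C^m\otimes\mathcal H_t$ to $\mathbb C^m$. Finally, the probe reaches the system's laboratory, where any operation is allowed.

**Messenger protocols.** In each of finitely many rounds, either one particle or the system's laboratory applies a local instrument. The last instrument of each particle has output space $\mathbb C^m$, and that output is handed to the laboratory. There is no other quantum communication.

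For $m=1$, messenger protocols are all finite-round protocols of local operations and classical communication (LOCC).

Let $o$ be the complete list of outcomes. Branching followed by the protocol acts on the system through operators $L_o$ with $\sum_oL_o^\dagger L_o=I$. We measure success by the entanglement fidelity $F$, and write $p(o|k)$ for the outcome probabilities in branch $k$:

$$F=\frac1{D^2}\sum_o|\operatorname{tr}L_o|^2,\qquad p(o|k)=\|L_o|k\rangle\|^2. \tag{2}$$

Recoherence is *perfect* if $F=1$, which means that every $L_o$ is proportional to $I$. For a set $T$ of branches, let $\Pi_T=\sum_{k\in T}|k\rangle\langle k|$.

### 2.2. The Recoherence Process and the Born Weights

The following lemma handles one particle. Its proof is the standard face-dimension argument for semidefinite constraints [13], and its case $\kappa=D$ is essentially the rank bound of [4, 5]. The inequality form lets us go beyond the threshold.

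**Lemma 1.** Let $\kappa\le m(m+2)$ be a positive integer. Let $\rho_1,\dots,\rho_D\ge0$ act on a finite-dimensional space $V$, and put $\rho=\sum_k\rho_k$. Suppose $\kappa\operatorname{tr}\rho_k\le\operatorname{tr}\rho$ for all $k$. Then there is an instrument $A_j:V\to\mathbb C^m$ such that

$$\kappa\operatorname{tr}(A_j\rho_kA_j^\dagger)\le\operatorname{tr}(A_j\rho A_j^\dagger)\qquad\text{for all }j,k. \tag{3}$$

*Proof.* Put $g_k(X)=\operatorname{tr}(X\rho)-\kappa\operatorname{tr}(X\rho_k)$. The set

$$\mathcal C=\{M\ge0:\ \operatorname{tr}M=1,\ g_k(M)\ge0\text{ for all }k\}$$

is compact and convex, and it contains $I/\dim V$. Hence $I$ is a finite positive combination of extreme points of $\mathcal C$. It suffices to show that each extreme point has rank at most $m$, because each term can then be written as $A_j^\dagger A_j$ with $A_j:V\to\mathbb C^m$.

Let $M$ be extreme, with range $W$ of dimension $r$. Call $k$ *active* if $g_k(M)=0$. We claim that the active functionals, restricted to Hermitian operators supported on $W$, span a space of dimension at most $\kappa-1$.

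If $\operatorname{tr}(M\rho)=0$, every $\rho_k$ compresses to zero on $W$, so all these restrictions vanish. Otherwise, each active index carries exactly the fraction $1/\kappa$ of $\operatorname{tr}(M\rho)$, so at most $\kappa$ indices are active. If exactly $\kappa$ are active, each remaining $\rho_l$ compresses to zero on $W$. The active functionals then sum to zero there. This proves the claim.

The Hermitian operators supported on $W$ form a real space of dimension $r^2$. If $r^2>\kappa$, it contains a nonzero traceless $X$ annihilated by all active functionals. Then $M\pm\epsilon X\in\mathcal C$ for small $\epsilon$, contradicting extremality. Thus $r^2\le\kappa<(m+1)^2$, and $r\le m$. ∎

We apply the lemma particle by particle. Maintaining a linear condition through successive measurements is an idea of Walgate, Short, Hardy and Vedral [14], also used in metrology [15].

**Theorem 1.** Let $\kappa=\min\{D,m(m+2)\}$. For every environment and every order of the particles, there is a memory protocol, and also a messenger protocol, such that

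$$L_o=\sqrt{x_o}\,\Pi_{T_o},\qquad x_o\ge0,\quad |T_o|=\kappa. \tag{4}$$

Each particle is addressed once, and nothing is sent from the system to the environment. The resulting channel preserves the Born weights. It returns every input, including one entangled with a reference, with fidelity at least $\kappa/D$.

*Proof.* Let $\phi_k$ be the unnormalized vector that accompanies $|k\rangle$, given the outcomes so far. It describes the unvisited particles together with the probe, or with the messages already produced. We maintain

$$\kappa\|\phi_k\|^2\le\sum_l\|\phi_l\|^2\qquad\text{for all }k. \tag{5}$$

This holds initially because $\kappa\le D$. At particle $t$, take $V=\mathbb C^m\otimes\mathcal H_t$ for a memory protocol and $V=\mathcal H_t$ for a messenger protocol. Let $\rho_k$ be the partial trace of $|\phi_k\rangle\langle\phi_k|$ onto $V$. The instrument of Lemma 1 preserves Eq. (5) for every outcome.

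After the last particle, the laboratory holds the space containing the vectors $\phi_k$. It applies a unitary controlled by $k$ that sends $\phi_k$ to $\|\phi_k\|\,|0\rangle$. The net operator on the system is now $\sum_k\|\phi_k\|\,|k\rangle\langle k|$.

Put $P=\sum_l\|\phi_l\|^2$, which we may assume is positive, and $y_k=\kappa\|\phi_k\|^2/P$. By Eq. (5), $y$ lies in the polytope $\{0\le y_k\le1,\ \sum_ky_k=\kappa\}$. The vertices of this polytope are the indicator vectors of the $\kappa$-element sets. So $y=\sum_T\mu_T\mathbf 1_T$ with weights $\mu_T>0$.

As in entanglement concentration [16], the laboratory applies the operators

$$N_T=\sum_{k\in T}\sqrt{\mu_T/y_k}\,|k\rangle\langle k|.$$

They form an instrument on the branches with $y_k>0$. The net operator becomes $\sqrt{\mu_TP/\kappa}\,\Pi_T$, which proves Eq. (4).

Completeness gives $\sum_{o:\,k\in T_o}x_o=1$ for each $k$. Hence the Born weights are preserved and $\sum_ox_o=D/\kappa$. For a pure input with Born weights $w_k$, write $w(T)=\sum_{k\in T}w_k$. By the Cauchy–Schwarz inequality, its fidelity is

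$$\sum_ox_o\,w(T_o)^2\ \ge\ \frac{\big(\sum_ox_o\,w(T_o)\big)^2}{\sum_ox_o}=\frac\kappa D. \tag{6}$$

Mixed inputs are covered by purification. ∎

We distinguish three cases.

**Case 1:** $D\le3$. We may take $m=1$. Single-particle measurements and a final phase correction restore the state exactly.

**Case 2:** $D\le m(m+2)$. Recoherence is again perfect. One probe qubit handles eight branches, however large the environment. A system of $q$ qubits needs a probe of at most $\lceil q/2\rceil$ qubits.

**Case 3:** $D>m(m+2)$. Each run announces a set of $m(m+2)$ branches. These survive with their original relative amplitudes and phases.

### 2.3. What the Outcomes Reveal

Recoherence fails to the extent that the outcomes identify the branch. For a nonempty set $T$ and nonnegative numbers $a_k$, write $\mathrm{GM}_T(a_k)=\prod_{k\in T}a_k^{1/|T|}$. Hölder's inequality gives

$$\sum_j\mathrm{GM}_T(a_{jk})\le\mathrm{GM}_T\Big(\sum_ja_{jk}\Big). \tag{7}$$

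We use Matusita's affinity [17] of the outcome distributions:

$$G_T=\sum_o\mathrm{GM}_T\big(p(o|k)\big). \tag{8}$$

By Eq. (7), further measurements cannot increase it.

For a family $\mathcal I$ of nonempty sets that includes all singletons, define

$$F(\mathcal I)=\max\Big\{\frac1{D^2}\sum_{T\in\mathcal I}\Big(\sum_{k\in T}\sqrt{x_{T,k}}\Big)^2:\ x_{T,k}\ge0,\ \sum_{T\in\mathcal I,\,T\ni k}x_{T,k}=1\text{ for all }k\Big\}. \tag{9}$$

If all sets in $\mathcal I$ have at most $\kappa$ elements, the Cauchy–Schwarz inequality gives $F(\mathcal I)\le\kappa/D$.

**Lemma 2.** Every protocol satisfies $F\le F(\mathcal I)+3\Gamma^{1/3}$, where $\Gamma$ is the sum of $G_T$ over the nonempty sets $T\notin\mathcal I$.

*Proof.* We may assume $\Gamma\le1$. Put $P_o=\sum_kp(o|k)$ and $s_o=\sum_k\sqrt{p(o|k)}$. Then $\sum_oP_o=D$ and $s_o^2\le DP_o$. By Eq. (2),

$$F\le\frac1{D^2}\sum_os_o^2. \tag{10}$$

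Fix $0<\eta\le1$, and let $S_o=\{k:p(o|k)\ge\eta P_o/D\}$. This set is nonempty.

If $S_o\notin\mathcal I$, then $s_o^2\le DP_o\le(D^2/\eta)\,\mathrm{GM}_{S_o}(p(o|k))$. These outcomes contribute at most $\Gamma/\eta$ to Eq. (10).

If $S_o\in\mathcal I$, put $s_o'=\sum_{k\in S_o}\sqrt{p(o|k)}$. We have $s_o-s_o'\le\sqrt{\eta DP_o}$, so $s_o^2\le s_o'^2+2\sqrt\eta\,DP_o$. The error terms contribute at most $2\sqrt\eta$. For $k\in T\in\mathcal I$, set $x_{T,k}=\sum_{o:S_o=T}p(o|k)$. The Cauchy–Schwarz inequality gives

$$\sum_{o:S_o=T}s_o'^2\le\Big(\sum_{k\in T}\sqrt{x_{T,k}}\Big)^2.$$

Also $\sum_{T\ni k}x_{T,k}\le1$, and any deficit can be assigned to the singletons. Therefore $F\le F(\mathcal I)+2\sqrt\eta+\Gamma/\eta$. Take $\eta=\Gamma^{2/3}$, or let $\eta\to0$ if $\Gamma=0$. ∎

### 2.4. Identical Markers and the Exact Worst Case

Suppose every particle carries the same marker state in branch $k$, so that $E_k=e_k^{\otimes n}$ with $e_k\in\mathbb C^d$. Call a nonempty set $T$ *erasable* if some instrument $A_j:\mathbb C^d\to\mathbb C^m$ has probabilities $\|A_je_k\|^2$ independent of $k\in T$. Let $\mathcal I_m$ be the family of erasable sets.

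Repeated indirect measurements are known to concentrate the state on branches that their outcomes cannot distinguish [18]. The next theorem controls this effect for all adaptive, multi-round protocols at once.

**Theorem 2.** Let $F_n$ be the supremum of $F$ over messenger protocols for the environment $e_k^{\otimes n}$. There is $\lambda<1$, depending only on $m$ and the markers, such that

$$F(\mathcal I_m)\le F_n\le F(\mathcal I_m)+3\,(2^D\lambda^n)^{1/3}. \tag{11}$$

*Proof.* For the lower bound, take an optimal $x$ in Eq. (9). The laboratory applies the instrument $N_T=\sum_{k\in T}\sqrt{x_{T,k}}\,|k\rangle\langle k|$ and announces $T$. Every particle applies an instrument that erases $T$. The laboratory then resets the messages by a controlled unitary, as in Theorem 1. The net operators are scalar multiples of the $N_T$, and $F=D^{-2}\sum_T|\operatorname{tr}N_T|^2=F(\mathcal I_m)$.

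For the upper bound, fix a set $T$. We first find a one-particle certificate. For $M\ge0$, put $f(M)=\mathrm{GM}_T(\langle e_k|M|e_k\rangle)$. For $X\ge0$, define

$$\hat f(X)=\max\Big\{\sum_jf(M_j):\ X=\sum_jM_j,\ M_j\ge0,\ \operatorname{rank}M_j\le m\Big\},\qquad\lambda_T=\hat f(I). \tag{12}$$

The sums are finite. The maximum exists because the pairs $(M,f(M))$ with $M\ge0$, $\operatorname{tr}M=1$ and $\operatorname{rank}M\le m$ form a compact set, whose convex hull is compact. By the arithmetic–geometric mean inequality, $\lambda_T\le1$, with equality exactly when $T$ is erasable.

The function $\hat f$ is concave and positively homogeneous, and $I$ is an interior point of its domain. A supergradient at $I$ therefore gives a Hermitian $Y$ with

$$\operatorname{tr}Y=\lambda_T,\qquad f(M)\le\operatorname{tr}(YM)\quad\text{whenever }M\ge0,\ \operatorname{rank}M\le m. \tag{13}$$

Taking $M$ of rank one shows that $Y\ge0$.

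Now view a protocol as a finite tree of outcomes. At a node $\nu$, let $B_t(\nu)$ be the product of the operators applied so far by particle $t$. In branch $k$, a particle that has not sent its message is unentangled with everything else. Induction along the path therefore gives

$$p(\nu|k)=q_k(\nu)\prod_{t=1}^n\|B_t(\nu)e_k\|^2. \tag{14}$$

Here $q_k(\nu)$ is the product of the conditional probabilities of the laboratory's outcomes. At nodes that branch $k$ cannot reach, these conditional distributions may be chosen arbitrarily. Define

$$\Psi(\nu)=\mathrm{GM}_T\big(q_k(\nu)\big)\prod_{t=1}^n\operatorname{tr}\big(B_t(\nu)YB_t(\nu)^\dagger\big). \tag{15}$$

At the root, $\Psi=\lambda_T^n$. When a particle acts, completeness shows that the values of $\Psi$ at the children sum to its value at the parent. When the laboratory acts, they sum to at most that value, by Eq. (7).

At a leaf, every $B_t$ has rank at most $m$. Eqs. (13) and (14) then give $\mathrm{GM}_T(p(o|k))\le\Psi(o)$. Summing over the leaves,

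$$G_T\le\lambda_T^n. \tag{16}$$

Apply Lemma 2, with $\lambda$ the largest $\lambda_T$ over the non-erasable sets, or $\lambda=0$ if there are none. ∎

**Corollary 1.** For all $D$ and $m$,

$$\inf_{\text{environments}}\ \sup_{\text{messenger protocols}}F=\min\Big\{1,\frac{m(m+2)}D\Big\}. \tag{17}$$

For $D>m(m+2)$, almost every choice of markers $e_k\in\mathbb C^{m+1}$ approaches this value exponentially fast in $n$.

*Proof.* Theorem 1 gives the lower bound. Suppose $D\ge(m+1)^2$.

Rank-one projectors span the $(m+1)^2$-dimensional real space of Hermitian operators on $\mathbb C^{m+1}$. So the determinant that tests whether $(m+1)^2$ of them span it is a nonzero real-analytic function of the vectors. For almost every choice of markers, every $(m+1)^2$ of the projectors $|e_k\rangle\langle e_k|$ therefore span this space.

Suppose $|T|\ge(m+1)^2$ and $\langle e_k|M|e_k\rangle=c$ for all $k\in T$. Then $M=cI$, which is either zero or of rank $m+1$. Hence $T$ is not erasable. This gives $F(\mathcal I_m)\le m(m+2)/D$, and Theorem 2 completes the proof. ∎

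### 2.5. The Smallest Memory

A memory carries quantum information from one particle to the next, so Corollary 1 does not apply to it directly.

**Theorem 3.**

(a) Memory protocols recohere every $D$-branch environment perfectly if and only if $m\ge\lfloor\sqrt D\rfloor$.

(b) For all $D$, $m$ and $\epsilon>0$, there is an environment of qubits, with each $E_k$ a product state, on which every memory protocol has

$$F\le\frac{4m^2(\lfloor\log_2m\rfloor+1)}D+\epsilon. \tag{18}$$

*Proof.* The condition $m\ge\lfloor\sqrt D\rfloor$ is equivalent to $D\le m(m+2)$, so Theorem 1 gives sufficiency in (a). If it fails, take the markers of Corollary 1 with $n=1$. On one particle, a memory protocol is a messenger protocol. Eq. (16) then gives $G_T<1$ for $|T|=(m+1)^2$, whereas perfect recoherence requires $G_T=1$. Part (b) is proved in Appendix A. ∎

By part (b), guaranteeing any fixed fidelity $F_0>0$ requires

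$$\log_2m\ge\tfrac12\log_2D-\tfrac12\log_2\log_2D-O_{F_0}(1).$$

To leading order, a small constant fidelity costs as many probe qubits as perfect recoherence.

## 3. Feature Comparison of the Levels of Control

| Control | Perfect for every environment | Optimal worst-case fidelity | Source |
|---|---|---|---|
| Joint unitary on the system and all particles | Every $D$ | $1$ | [1] |
| Joint measurement of all particles | Exactly $D\le3$ | Not treated here | [3, 4] |
| Joint instrument, one $m$-level message | Exactly $D\le m(m+2)$ | Not treated here | Implicit in [4, 5] |
| LOCC on single particles | Exactly $D\le3$ | $\min\{1,3/D\}$ | Corollary 1 |
| One $m$-level message per particle | Exactly $D\le m(m+2)$ | $\min\{1,m(m+2)/D\}$ | Theorems 1 and 2 |
| One $m$-level probe, one pass | Exactly $D\le m(m+2)$ | At least $\min\{1,m(m+2)/D\}$, at most $O(m^2\log(2m)/D)$ | Theorems 1 and 3 |

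Table 1. Recoherence of $D$ branches under six levels of control.

## 4. Comparing Local and Joint Erasure by Examples

In both examples the markers are spin-½ particles with Bloch vectors $\mathbf t_k$, and $m=1$.

**Example 4.1.** *Circles on the Bloch sphere.* A rank-one effect has the form $\alpha(I+\mathbf u\cdot\boldsymbol\sigma)$ with $|\mathbf u|=1$. Its probability in branch $k$ is $\alpha(1+\mathbf u\cdot\mathbf t_k)$. A set is therefore erasable exactly when its Bloch vectors lie in a plane; one measures along the normal. Markers on a single circle allow perfect recoherence for any $D$.

For the six markers $\pm\mathbf x,\pm\mathbf y,\pm\mathbf z$, a plane contains at most four, so $F(\mathcal I_1)\le2/3$. The three coordinate planes, with $x_{T,k}=1/2$, attain this value. Thus $F_n\to2/3$.

**Example 4.2.** *Tetrahedral markers.* Let $\mathbf t_1,\dots,\mathbf t_4$ form a regular tetrahedron, and let $T$ contain all four branches. The numbers $z_k=1+\mathbf u\cdot\mathbf t_k\ge0$ satisfy $\sum z_k=4$ and $\sum z_k^2=16/3$.

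At a positive maximum of $\prod z_k$, the Lagrange equations read $1/z_k=a+bz_k$. So the $z_k$ take at most two values. The positive candidates are $(2,\frac23,\frac23,\frac23)$, with product $16/27$, and $1\pm1/\sqrt3$ taken twice each, with product $4/9$. The weights $\alpha$ of an instrument sum to 1, so $\lambda_T\le(16/27)^{1/4}$.

Kober's inequality [19] states that, for $a_1,\dots,a_D\ge0$,

$$\Big(\sum_k\sqrt{a_k}\Big)^2\le(D-1)\sum_ka_k+D\prod_ka_k^{1/D}.$$

Inserting it into Eq. (10) gives $F\le(3+G_T)/4$. With Eq. (16) and Theorem 1, the optimal LOCC fidelity satisfies

$$\frac34\le F_n\le\frac34+\frac14\Big(\frac{16}{27}\Big)^{n/4}. \tag{19}$$

A joint measurement behaves differently. Distinct $E_k$ have overlap of modulus $3^{-n/2}$, so their Gram matrix is at least $(1-\delta)I$ with $\delta=3^{1-n/2}$. For $n\ge3$, the map $E_k\mapsto\sqrt{1-\delta}\,|k\rangle$ is therefore a contraction, and it can serve as one outcome of an instrument. Measuring its output in the Fourier basis leaves only known phases on the system. Hence $F\ge1-3^{1-n/2}$.

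Additional markers thus drive joint erasure toward perfection and local erasure toward $3/4$. With one probe qubit, Theorem 1 gives $F=1$ for every $n$.

## 5. Recoherence Using Stern–Gerlach Analyzers

### 5.1. Three Branches

For spin-½ environments, Case 1 has an explicit form. Suppose the conditional states $\phi_1,\phi_2,\phi_3$ of the unmeasured spins have equal norms. Let $\mathbf r_k$ be the Bloch vector of the next spin in the normalized state $\phi_k$. Orient the analyzer along a unit vector $\mathbf u$ with

$$\mathbf u\cdot(\mathbf r_1-\mathbf r_2)=\mathbf u\cdot(\mathbf r_1-\mathbf r_3)=0. \tag{20}$$

Such a direction always exists in three dimensions. The outcome probabilities $(1\pm\mathbf u\cdot\mathbf r_k)/2$ do not depend on $k$, so the norms stay equal.

After the last spin, branch $k$ has been multiplied by $\sqrt P\,e^{i\theta_k}$, with a common $P$ and known phases $\theta_k$. Removing these phases restores the input. No postselection or entangling gate is used.

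### 5.2. Four Branches

A fourth branch adds a third condition to Eq. (20), and in general no direction satisfies all three. This can be tested by letting each of four branches rotate $n$ marker spins to a different vertex of a tetrahedron.

For $n=10$, Example 4.2 gives $F<0.818$ for every LOCC protocol, $F>0.987$ for a suitable joint measurement, and $F=1$ with one probe qubit. For $n=100$, the LOCC bound is below $0.750001$. These figures evaluate the formulas above for ideal operations. Once the preparation is verified, a fidelity above the bound in Eq. (19) certifies that the recovery used a resource beyond LOCC.

## 6. Conclusion and Discussion

The full control assumed in [1] can be replaced by a resource whose size does not depend on the size of the environment:

- **Sufficiency:** one pass of a $\lfloor\sqrt D\rfloor$-level probe restores all $D$ branches exactly.
- **Necessity:** no smaller probe does so for every environment, and accepting a small constant fidelity saves nothing at leading order in the number of qubits.
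- **Exact trade-off:** with one $m$-level message per particle, the worst-case fidelity is $\min\{1,m(m+2)/D\}$.
- **Identical markers:** the limiting fidelity is given by the one-particle formula in Eq. (9).

These results assume that the states $E_k$ are pure and known, and that every particle can be reached. Corollary 1 assumes that a particle takes no further part after sending its quantum message. Theorem 3(b) assumes a prescribed visiting order, and it leaves a factor $O(\log 2m)$ between the upper and lower bounds. We have not closed that gap.

The proofs use only standard quantum mechanics. They make the reversibility claim of the BHSI quantitative, but they do not distinguish it from other interpretations with the same predictions.

## Appendix A: Proof of Theorem 3(b)

Put

$$\ell=\lfloor\log_2m\rfloor+1,\qquad N=4m^2\ell+1,\qquad R=2mN,\qquad b=\ell R.$$

We may assume $D\ge N$, since otherwise Eq. (18) is trivial. We construct a block of $b$ qubits whose state in branch $k$ is $e_{k,1}\otimes\cdots\otimes e_{k,b}$.

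Call a set $T$ of branches *passable* if there are unit vectors $u_{k,0}\in\mathbb C^m$ and operators $A_1,\dots,A_b:\mathbb C^m\otimes\mathbb C^2\to\mathbb C^m$ such that all the vectors

$$u_{k,t}=A_t(u_{k,t-1}\otimes e_{k,t}),\qquad k\in T,\quad1\le t\le b, \tag{A1}$$

have norm one. The initial vectors are arbitrary, which accounts for anything the probe stored earlier.

**Step 1: For almost every block, no set of $N$ or more branches is passable.**

Subsets of passable sets are passable, so it suffices to treat $|T|=N$. We use three standard facts about semialgebraic sets [20]:

- A projection does not increase dimension.
- A set that maps into a base of dimension $\alpha$, with all fibres of dimension at most $\beta$, has dimension at most $\alpha+\beta$.
- A polynomial that does not vanish identically on $(S^3)^\ell$ has a zero set there of dimension at most $3\ell-1$.

Fix the operators $A_t$ and one initial vector $u_{k,0}$. The markers of branch $k$ range over $(S^3)^b$. Divide them into $R$ consecutive groups of $\ell$. Given the earlier groups, the probe vector at the end of a group is $C(a_1\otimes\cdots\otimes a_\ell)$. Here the $a_i$ are the markers of that group, and $C:(\mathbb C^2)^{\otimes\ell}\to\mathbb C^m$ is linear.

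This vector cannot have norm one for all unit vectors $a_i$. Product projectors span the Hermitian operators, so that would force $C^\dagger C=I$, contradicting $2^\ell>m$. Each group therefore lowers the dimension by at least one. The admissible markers of branch $k$ form a set of dimension at most $3b-R$.

The operators have $4m^2b=(N-1)R$ real parameters, and the initial vectors have $N(2m-1)$. The set of all operators, initial vectors and markers satisfying the norm conditions thus has dimension at most

$$(N-1)R+N(2m-1)+N(3b-R)=3Nb-N. \tag{A2}$$

Its projection onto the marker space $(S^3)^{Nb}$ has dimension below $3Nb$, and hence measure zero. There are finitely many sets $T$, so we can fix a block for which none of size at least $N$ is passable.

**Step 2: Each block reduces the affinity by a uniform factor.**

Fix $T$ with $|T|\ge N$. Consider all solutions of the recursion (A1) that satisfy

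$$\|u_{k,0}\|=1,\qquad\sum_{t=1}^b\operatorname{tr}A_t^\dagger A_t\le4mb,\qquad\frac1{|T|}\sum_{k\in T}\|u_{k,t}\|^2=1\quad\text{for all }t. \tag{A3}$$

They form a compact set. On it, $\gamma_t=\mathrm{GM}_T(\|u_{k,t}\|^2)\le1$, and equality for all $t$ would make $T$ passable. Hence there is $\delta>0$ with $\sum_{t=1}^b(1-\gamma_t)\ge\delta$ throughout this set.

Now run any adaptive memory protocol through the block, starting from any unit vectors $v_{k,0}$. Along a sequence of outcomes, let $\tilde A_t$ be the operators that occur and $v_{k,t}$ the unnormalized probe vectors. The numbers

$$Q_t=\frac1{|T|}\sum_{k\in T}\|v_{k,t}\|^2$$

define a probability distribution on the outcome sequences. On sequences of positive probability, put $u_{k,t}=v_{k,t}/\sqrt{Q_t}$ and $A_t=\sqrt{Q_{t-1}/Q_t}\,\tilde A_t$. These satisfy the recursion (A1) and the first and last conditions of (A3).

Given the past, an outcome has probability $Q_t/Q_{t-1}$. Completeness of the instrument therefore gives $\mathbb E\operatorname{tr}A_t^\dagger A_t\le2m$. By Markov's inequality, the remaining condition of (A3) holds with probability at least $1/2$. Consequently,

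$$\sum_{t=1}^b(1-\mathbb E\gamma_t)\ge\delta/2. \tag{A4}$$

The quantity $\mathbb E\gamma_t$ is the sum of $\mathrm{GM}_T(\|v_{k,t}\|^2)$ over the first $t$ outcomes. By Eq. (7), it is nonincreasing in $t$. Eq. (A4) then gives $\mathbb E\gamma_b\le1-\delta/(2b)$. Let $\lambda<1$ be the largest of these bounds over the finitely many sets $T$.

**Step 3: Repetition.**

Let the environment consist of $h$ copies of the block. At the start of each copy, the probe vectors can be normalized separately, because the geometric mean is multiplicative. If one of them is zero, that outcome sequence contributes nothing to $G_T$.

Step 2 now gives $G_T\le\lambda^h$ whenever $|T|\ge N$, and the laboratory's final operation cannot increase $G_T$. Apply Lemma 2 to the family of nonempty sets with at most $N-1$ elements:

$$F\le\frac{4m^2\ell}D+3\,(2^D\lambda^h)^{1/3}. \tag{A5}$$

Taking $h$ large proves Eq. (18). ∎

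**Abbreviations**

| | |
|---|---|
| BHSI | Branched Hilbert Subspace Interpretation |
| GM | Geometric Mean |
| LOCC | Local Operations and Classical Communication |
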